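\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hyp}[1]{($\mathcal{H}$#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{\Large A short proof of first order weak trajectorial convergence\\[1mm]
for stochastic volatility models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
Jourdain and Sbai introduced a discretization of stochastic volatility models
which needs no L\'evy areas and approximates the law of the path on the time
grid with order one. We give a short proof of their theorem, under the same
assumptions and for all moments. It consists of
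\begin{itemize}
\item[-] a comparison of two quadratic variations, which bounds the error of
their scheme by the error of the ordinary Milstein scheme for a system driven
by a single Brownian motion,
\item[-] a direct Gronwall argument for this Milstein scheme.
\end{itemize}
The error terms specific to the asset price no longer have to be expanded
separately.
\end{abstract}

\section*{Introduction}

The Milstein scheme converges strongly with order one (see Milstein
\cite{Milstein} or Kloeden and Platen \cite{KP}). With one driving Brownian
motion it only requires the Brownian increments. With several, Clark and
Cameron \cite{CC} showed that the increments alone cannot in general give a
better order than $\frac12$. This barrier can be passed by comparing the scheme
with a suitably chosen copy of the solution, which is all that the pricing of
path dependent options requires. One then speaks of weak trajectorial
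convergence. Cruzeiro \textit{et al.} \cite{CMT} reached order one in this sense
for elliptic equations, and Alfonsi \textit{et al.} \cite{AJK} obtained order
$\frac23-\varepsilon$ for the Euler scheme of a one-dimensional uniformly
elliptic diffusion.

Jourdain and Sbai \cite{JS} considered the stochastic volatility model
\begin{equation}\label{SV}
\left\{\begin{array}{rcl}
dS_t&=&rS_t\,dt+f(Y_t)S_t\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dB_t\big),\qquad S_0=s_0>0,\\[1mm]
dY_t&=&b(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad Y_0=y_0,
\end{array}\right.
\end{equation}
on $[0,T]$. Here $W$ and $B$ are independent real Brownian motions,
$\rho\in[-1,1]$, the functions $f$ and $\sigma$ are $\mathcal C^1$, and
$\sigma>0$. Put
\[
F(y)=\int_0^y\frac{f}{\sigma}(z)\,dz,\qquad
h=r-\frac{f^2}{2}-\rho\Big(\frac{bf}{\sigma}+\frac{\sigma f'-f\sigma'}{2}\Big),\qquad
\psi=f^2 .
\]
It\^o's formula for $X=\log S$ and for $F(Y)$ gives
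\begin{equation}\label{X}
X_t=X_0+\rho\big(F(Y_t)-F(y_0)\big)+\int_0^th(Y_s)\,ds+\sqrt{1-\rho^2}\int_0^tf(Y_s)\,dB_s .
\end{equation}
From this representation they built the WeakTraj\_1 scheme. Their main result
(Theorem 2 in the arXiv version of \cite{JS}) is that it has order one of weak
trajectorial convergence.

Their proof is, to our knowledge, the only one in the literature. It first
treats the Milstein scheme for $Y$, through three one-step estimates and an
extension to $L^{2p}$ of a general convergence theorem of \cite{Milstein}. It
then analyses the errors on the time integral and on the conditional variances
in \eqref{X}. Each is split into a quadrature error and a propagated error, and
the four pieces are estimated in turn.

We show that this second stage can be dispensed with. Adjoin to $Y$ the
processes
\[
H_t=\int_0^th(Y_s)\,ds\qquad\text{and}\qquad V_t=\int_0^t\psi(Y_s)\,dW_s .
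\]
The process $V$ occurs neither in the model nor in the scheme. It is useful
because the approximate variances of WeakTraj\_1 are time averages of the
integrand that the Milstein scheme uses for $V$. The error on the $dB$ integral
therefore has, up to a constant, a smaller quadratic variation than the Milstein
error on $V$. By the two sides of the Burkholder--Davis--Gundy inequality, it
also has smaller moments, up to a constant. All that remains is the Milstein
scheme for $(Y,H,V)$, a system driven by $W$ alone, and this is no harder to
treat than the Milstein scheme for $Y$.

The scheme, Lemma \ref{law}, the decomposition \eqref{dec} and the Lipschitz
bound on the truncated square root are taken from \cite{JS}. Treating a time
integral as an extra coordinate is a familiar device, for instance for Asian
options. What we believe to be new is the coordinate $V$ and the resulting
reduction. Section 1 states and proves the theorem. The appendix gives a
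complete proof of the Milstein estimate, so that no convergence result for a
numerical scheme is assumed.

\subsubsection*{Notations}

For $N\ge1$, let $\delta=T/N$, $t_k=k\delta$,
$\Delta W_{k+1}=W_{t_{k+1}}-W_{t_k}$ and $\Delta B_{k+1}=B_{t_{k+1}}-B_{t_k}$.
We write $\underline\psi=\inf_\rr\psi$ and
$\LL g=bg'+\frac{\sigma^2}{2}g''$. A real number $p\ge1$ is fixed, $|\cdot|$ is
the Euclidean norm and $\|\xi\|=(\ee|\xi|^{2p})^{1/2p}$. The letter $C$ stands
for finite constants which may depend on $p$, $T$ and the model, but not on $N$
or on the time variables.

Besides It\^o's formula, we use two textbook facts (Karatzas and Shreve
\cite{KS}, Theorems 3.3.28 and 1.3.8, Theorem 5.2.9 and Problem 5.3.15). First,
a real continuous local martingale $M$ with $M_0=0$ satisfies the
Burkholder--Davis--Gundy inequalities
\begin{equation}\label{BDG}
C^{-1}\big\|\langle M\rangle_T^{1/2}\big\|\le\Big\|\sup_{t\le T}|M_t|\Big\|\le C\big\|\langle M\rangle_T^{1/2}\big\| ,
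\end{equation}
and, if it is a martingale, Doob's inequality
$\|\sup_{t\le T}|M_t|\|\le2\|M_T\|$. Second, when $b$ and $\sigma$ are
Lipschitz, $Y$ is adapted to the filtration of $W$ and
\begin{equation}\label{mom}
\sup_{t\le T}\ee|Y_t|^m<\infty\quad\text{for all }m\ge1,\qquad\|Y_t-Y_s\|^2\le C|t-s| .
\end{equation}

\section{A reduction to the Milstein scheme}

We start with the copy of the log-price to which the scheme is compared.

\begin{lemma}\label{law}
Let $v_k=\frac1\delta\int_{t_k}^{t_{k+1}}\psi(Y_s)\,ds$ and
\[
\widetilde X_{t_n}=X_0+\rho\big(F(Y_{t_n})-F(y_0)\big)+H_{t_n}+\sqrt{1-\rho^2}\sum_{k<n}\sqrt{v_k}\,\Delta B_{k+1}.
\]
Then $(\widetilde X_{t_n},Y_{t_n})_{0\le n\le N}$ and
$(X_{t_n},Y_{t_n})_{0\le n\le N}$ have the same law.
\end{lemma}

\begin{proof}
Given $Y$, each of the families $\big(\int_{t_k}^{t_{k+1}}f(Y_s)\,dB_s\big)_k$
and $(\sqrt{v_k}\,\Delta B_{k+1})_k$ consists of independent centered Gaussian
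variables with variances $\delta v_k$. The claim follows from \eqref{X}.
\end{proof}

The Milstein scheme for $Y$ is given by $Y^N_0=y_0$ and
\[
Y^N_{t_{k+1}}=Y^N_{t_k}+b(Y^N_{t_k})\,\delta+\sigma(Y^N_{t_k})\,\Delta W_{k+1}
+\tfrac12\sigma\sigma'(Y^N_{t_k})\big(\Delta W_{k+1}^2-\delta\big).
\]
For a $\mathcal C^1$ function $g$, real or vector valued, we set
\begin{equation}\label{gN}
g^N_s=g(Y^N_{t_k})+\sigma g'(Y^N_{t_k})\,(W_s-W_{t_k}),\qquad s\in[t_k,t_{k+1}).
\end{equation}
With this notation, the scheme of \cite{JS} starts from $\widetilde X^N_0=X_0$
and reads as follows.

\medskip
\noindent\framebox{\textbf{WeakTraj\_1 scheme}}
\begin{equation}\label{scheme}
\begin{gathered}
\widetilde X^N_{t_{k+1}}=\widetilde X^N_{t_k}+\rho\big(F(Y^N_{t_{k+1}})-F(Y^N_{t_k})\big)
+\delta\,h(Y^N_{t_k})+\sqrt{1-\rho^2}\,\sqrt{v^N_k\vee\underline\psi}\;\Delta B_{k+1},\\
\text{where}\quad v_k^N=\frac1\delta\int_{t_k}^{t_{k+1}}\psi^N_s\,ds
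=\psi(Y^N_{t_k})+\frac{\sigma\psi'(Y^N_{t_k})}{\delta}\int_{t_k}^{t_{k+1}}(W_s-W_{t_k})\,ds .
\end{gathered}
\end{equation}

\begin{theorem}[Jourdain and Sbai \cite{JS}]\label{main}
Suppose that
\begin{itemize}
\item[\hyp1] $f$ and $\sigma$ are $\mathcal C^3$, and $f/\sigma$ and $ff'$ are bounded;
\item[\hyp2] $\underline\psi>0$;
\item[\hyp3] $h$ is Lipschitz, and $\LL h$ and $\sigma h'$ have at most linear growth;
\item[\hyp4] $\sigma\psi'$ is Lipschitz, and $\LL\psi$ has at most linear growth;
\item[\hyp5] $b$ and $\sigma$ are $\mathcal C^2$ with bounded first and second derivatives;
\item[\hyp6] $\sigma\sigma'$ is Lipschitz.
\end{itemize}
Then for every $p\ge1$ there is a constant $C$ such that, for all $N\ge1$,
\[
\ee\Big[\max_{0\le n\le N}\big|(\widetilde X_{t_n},Y_{t_n})-(\widetilde X^N_{t_n},Y^N_{t_n})\big|^{2p}\Big]\le\frac{C}{N^{2p}} .
\]
\end{theorem}

The process $U=(Y,H,V)$ solves
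\[
dU_t=\alpha(Y_t)\,dt+\beta(Y_t)\,dW_t,\qquad\alpha=(b,h,0),\quad\beta=(\sigma,0,\psi).
\]
Its Milstein scheme $U^N=(Y^N,H^N,V^N)$ is given by $U_0^N=U_0=(y_0,0,0)$ and
\begin{equation}\label{Mil}
U^N_{t_{k+1}}=U^N_{t_k}+\delta\,\alpha(Y^N_{t_k})+\int_{t_k}^{t_{k+1}}\beta^N_s\,dW_s .
\end{equation}
The first coordinate is the scheme $Y^N$ defined above, because
$\int_{t_k}^{t_{k+1}}(W_s-W_{t_k})\,dW_s=\frac12(\Delta W_{k+1}^2-\delta)$. The
other two are $H^N_{t_n}=\delta\sum_{k<n}h(Y^N_{t_k})$ and
$V^N_{t_n}=\int_0^{t_n}\psi^N_s\,dW_s$.

\begin{lemma}\label{Milstein}
Suppose that $\alpha$ and $\beta$ are $\mathcal C^2$, that $\alpha$, $\beta$ and
$\sigma\beta'$ are Lipschitz, and that $\LL\alpha$ and $\LL\beta$ have at most
polynomial growth. Then
$\big\|\max_{n\le N}|U_{t_n}-U^N_{t_n}|\big\|\le C\delta$.
\end{lemma}

This is the classical order one of the Milstein scheme (see \cite{Milstein,KP},
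or Theorem 3.2 in Giles \textit{et al.} \cite{GDR} for a scalar $L^m$ statement
under other growth conditions). It is proved in the appendix.

\begin{remark}\label{check}
The assumptions of Theorem \ref{main} imply those of Lemma \ref{Milstein}. By
\hyp1 and \hyp5, the functions $b,\sigma,h,\psi$ are $\mathcal C^2$. They are
Lipschitz by \hyp5, \hyp3 and the boundedness of $\psi'=2ff'$. The function
$\sigma\beta'=(\sigma\sigma',0,\sigma\psi')$ is Lipschitz by \hyp6 and \hyp4.
Finally, $\LL b$ and $\LL\sigma$ grow at most quadratically by \hyp5, and
$\LL h$ and $\LL\psi$ at most linearly by \hyp3 and \hyp4.
\end{remark}

\begin{proof}[Proof of the theorem]
For $s\in[t_k,t_{k+1})$ put $a_s=\sqrt{v_k}-\sqrt{v_k^N\vee\underline\psi}$, and
consider
\[
M_t=\int_0^ta_s\,dB_s,\qquad D_t=\int_0^t\big(\psi(Y_s)-\psi^N_s\big)\,dW_s .
\]
Since $a$ is a function of $W$, the process $M$ is a continuous local martingale
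for the filtration generated by $B$ and the whole path of $W$. The process $D$
is a square integrable martingale for the filtration of $W$. Indeed, $\psi$ and
$\sigma\psi'$ grow at most linearly, and $Y^N_{t_k}$ is in $L^2$ (by Lemma
\ref{Milstein}) and independent of $W_s-W_{t_k}$. By construction,
$D_T=V_T-V^N_T$ and
\begin{equation}\label{dec}
\widetilde X_{t_n}-\widetilde X^N_{t_n}
=\rho\big(F(Y_{t_n})-F(Y^N_{t_n})\big)+\big(H_{t_n}-H^N_{t_n}\big)+\sqrt{1-\rho^2}\,M_{t_n}.
\end{equation}

By \hyp2, the map $x\mapsto\sqrt{x\vee\underline\psi}$ is Lipschitz with
constant $1/(2\sqrt{\underline\psi})$. Moreover $v_k\ge\underline\psi$, and
$v_k-v^N_k$ is the average of $\psi(Y_s)-\psi^N_s$ over $[t_k,t_{k+1})$. Hence,
by the Cauchy--Schwarz inequality,
\[
\langle M\rangle_T\le\frac1{4\underline\psi}\sum_{k<N}\delta\,(v_k-v_k^N)^2
\le\frac1{4\underline\psi}\int_0^T\big(\psi(Y_s)-\psi^N_s\big)^2ds
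=\frac{\langle D\rangle_T}{4\underline\psi}.
\]
Apply the upper bound in \eqref{BDG} to $M$, then the lower bound and Doob's
inequality to $D$:
\[
\Big\|\sup_{t\le T}|M_t|\Big\|\le C\big\|\langle M\rangle_T^{1/2}\big\|
\le C\big\|\langle D\rangle_T^{1/2}\big\|\le C\|D_T\|=C\|V_T-V^N_T\| .
\]
As $F'=f/\sigma$ is bounded, each of the three terms in \eqref{dec} is now
controlled by one coordinate of $U-U^N$, and so
\begin{equation}\label{comp}
\Big\|\max_{n\le N}\big|(\widetilde X_{t_n},Y_{t_n})-(\widetilde X^N_{t_n},Y^N_{t_n})\big|\Big\|
\le C\,\Big\|\max_{n\le N}|U_{t_n}-U^N_{t_n}|\Big\| .
\end{equation}
By Lemma \ref{Milstein} and Remark \ref{check}, the right-hand side is at most
$C/N$. Raising to the power $2p$ gives the theorem.
\end{proof}

\begin{remark}
The derivation of \eqref{comp} contains no expansion. It only requires that $F$
be Lipschitz, that $\underline\psi>0$ and that $D$ be a martingale. Under these
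three conditions, any rate known for the Milstein scheme of $U$ carries over to
WeakTraj\_1.
\end{remark}

\section{Conclusion}

The error of the WeakTraj\_1 scheme is dominated by the error of a Milstein
scheme with scalar noise, and its order one of weak trajectorial convergence
follows. The second Brownian motion enters only through one inequality between
quadratic variations. The other results of \cite{JS}, on Ornstein--Uhlenbeck
volatility and on a second order weak scheme, are not addressed here.

\begin{thebibliography}{9}

\bibitem{AJK} A. Alfonsi, B. Jourdain and A. Kohatsu-Higa.
Pathwise optimal transport bounds between a one-dimensional diffusion and its
Euler scheme. \emph{Ann. Appl. Probab.}, 24(3):1049--1080, 2014.

\bibitem{CC} J. M. C. Clark and R. J. Cameron.
The maximum rate of convergence of discrete approximations for stochastic
differential equations. In \emph{Stochastic Differential Systems}, Lecture Notes
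in Control and Information Sciences 25, pages 162--171. Springer, 1980.

\bibitem{CMT} A. B. Cruzeiro, P. Malliavin and A. Thalmaier.
Geometrization of Monte-Carlo numerical analysis of an elliptic operator: strong
approximation. \emph{C. R. Math. Acad. Sci. Paris}, 338(6):481--486, 2004.

\bibitem{GDR} M. B. Giles, K. Debrabant and A. R\"o{\ss}ler.
Analysis of multilevel Monte Carlo path simulation using the Milstein
discretisation. arXiv:1302.4676.

\bibitem{JS} B. Jourdain and M. Sbai.
High order discretization schemes for stochastic volatility models.
\emph{J. Comput. Finance}, 17(2), 2013. arXiv:0908.1926.

\bibitem{KS} I. Karatzas and S. E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem{KP} P. E. Kloeden and E. Platen.
\emph{Numerical Solution of Stochastic Differential Equations}. Springer, 1992.

\bibitem{Milstein} G. N. Milstein.
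\emph{Numerical Integration of Stochastic Differential Equations}. Kluwer, 1995.

\end{thebibliography}

\section{Appendix}

\subsection{Proof of Lemma \ref{Milstein}}

The argument is of the usual Gronwall type, as in Chapter 10 of \cite{KP}. The
identity \eqref{drift} below is the one that \cite{JS} use for $h$.

For progressively measurable $\rr^3$-valued processes $P$ and $Q$ and
$0\le u\le t\le T$, the upper bound in \eqref{BDG} and the Minkowski and
Cauchy--Schwarz inequalities give
\begin{equation}\label{ito}
\Big\|\sup_{u\le w\le t}\Big|\int_u^wP_s\,ds+\int_u^wQ_s\,dW_s\Big|\Big\|^2
\le C\int_u^t\big((t-u)\|P_s\|^2+\|Q_s\|^2\big)\,ds .
\end{equation}
The functions $\LL\alpha$, $\LL\beta$ and $\sigma\alpha'$ have polynomial
growth, so by \eqref{mom} their values at $Y_s$ are bounded in $L^{2p}$,
uniformly in $s$. Set
\[
e_k=\delta^2+\Big\|\max_{j\le k}|U_{t_j}-U^N_{t_j}|\Big\|^2 .
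\]

Let $s\in[t_k,t_{k+1})$. It\^o's formula for $\beta(Y)$ and definition
\eqref{gN} give
\[
\beta(Y_s)-\beta^N_s=\beta(Y_{t_k})-\beta(Y^N_{t_k})+\int_{t_k}^s\LL\beta(Y_u)\,du
+\int_{t_k}^s\big(\sigma\beta'(Y_u)-\sigma\beta'(Y^N_{t_k})\big)\,dW_u .
\]
Here $\beta$ and $\sigma\beta'$ are Lipschitz, and
$\|Y_u-Y^N_{t_k}\|^2\le C(\delta+e_k)$ by \eqref{mom}. So \eqref{ito} yields
\begin{equation}\label{diff}
\|\beta(Y_s)-\beta^N_s\|^2\le Ce_k+C\delta(\delta+e_k)\le Ce_k .
\end{equation}
It\^o's formula for $(t_{k+1}-s)\,\alpha(Y_s)$ gives
\begin{equation}\label{drift}
\int_{t_k}^{t_{k+1}}\alpha(Y_s)\,ds=\delta\,\alpha(Y_{t_k})
+\int_{t_k}^{t_{k+1}}(t_{k+1}-s)\big(\LL\alpha(Y_s)\,ds+\sigma\alpha'(Y_s)\,dW_s\big).
\end{equation}
Comparing with \eqref{Mil}, we get
$U_{t_n}-U^N_{t_n}=\int_0^{t_n}P_s\,ds+\int_0^{t_n}Q_s\,dW_s$ for all $n$,
where, for $s\in[t_k,t_{k+1})$,
\[
P_s=\alpha(Y_{t_k})-\alpha(Y^N_{t_k})+(t_{k+1}-s)\,\LL\alpha(Y_s),\qquad
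Q_s=\beta(Y_s)-\beta^N_s+(t_{k+1}-s)\,\sigma\alpha'(Y_s).
\]
By \eqref{diff} and the Lipschitz property of $\alpha$, we have
$\|P_s\|^2+\|Q_s\|^2\le Ce_k$. Then \eqref{ito} on $[0,t_n]$ gives
\[
e_n\le\delta^2+C\delta\sum_{k<n}e_k,\qquad 0\le n\le N .
\]
By induction on $n$, each $e_n$ is finite and
$e_n\le\delta^2(1+C\delta)^n\le\delta^2\exp(CT)$. The case $n=N$ is the lemma.
\hfill$\Box$

\end{document}
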